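# Nonparametric Proximal Reconciliation of Conflicting Trials: Optimal Tests under Arbitrarily Weak Proxies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two randomized trials are conditionally reconcilable if they share a treatment effect given measured and unmeasured effect modifiers. Xu et al. (2026) test this hypothesis with proxies under parametric structural models. They leave open nonparametric models, weak proxies, and equivalence tests for conditional effects. We address all three problems. We express conditional reconcilability, on the additive and multiplicative scales, as the solvability of one linear conditional moment equation. On the multiplicative scale this requires an additional restriction, and we characterize when reconcilability is identified without one. Given a bound on the norm of the bridge functions, we construct a significance test and an equivalence test that have finite-sample level for proxies of any strength. Over Sobolev classes both attain minimax separation rates, including the dependence on proxy strength. The rates show that confirming reconcilability can be strictly harder than refuting it.

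## 1 Introduction

Trials of one treatment can disagree because they enroll different patients. For example, the Meis trial found that 17-alpha-hydroxyprogesterone caproate prevents recurrent preterm birth, and the PROLONG trial did not [1, 2]. If an unmeasured factor such as cervical length modifies the effect and differs between the cohorts, a single conditional effect might account for both findings.

Xu et al. [3] call this possibility *conditional reconcilability* and study it using two proxies for the unmeasured modifier. Their main result shows that, under linear models for the outcome and one proxy, reconcilability on the additive scale is equivalent to the equality of certain two-stage regression coefficients. Three limitations remain. First, the effect must be linear in the modifiers. On the multiplicative scale, moreover, their coefficient test misses a change in the main effect of treatment, and transporting a relative risk requires the unmeasured modifier to act identically on both baseline risks. Second, their Wald test relies on informative proxies, whereas the proxies in their application appear weak. Third, their equivalence test concerns only marginal effects.

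Related work does not remove these limitations. Proximal transportability methods identify marginal effects [4, 5], and weak-proxy inference has been studied for counterfactual distributions [6]. Other recent comparisons of conditional effects across trials or regions condition on measured covariates [7, 8]. Latent conditional effects can be identified when the outcome serves as a third proxy [9, 10], which we do not assume. Testing a latent null through the solvability of a proxy equation is an idea of [11], developed further in [12].

The closest statistical work concerns nonparametric instrumental variables. Breunig and Chen obtain rate-optimal tests [13] and estimators of quadratic functionals [14]. Their guarantees are asymptotic and assume identification and link conditions. The tests in [15, 16] allow partial identification but do not come with minimax separation rates, and [17] gives estimation lower bounds under weak identification.

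In this paper, we obtain validity without any condition on proxy strength together with optimal power. Suppose that the bridge functions have smoothness $p>d/2$ in dimension $d$, that the two proxies have degrees of ill-posedness $t_Z$ and $t_W$, and that $\eta\in(0,1]$ measures proxy strength. Put
$$k_n=(n\eta^2)^{2/\{4(p+t_Z+t_W)+d\}}.\tag{1}$$
We show that the smallest detectable discrepancy between the latent effects has order $k_n^{-p-t_W}$, and that the smallest certifiable equivalence margin has order $k_n^{-p}$. For $\eta=1$ and $t_W=0$, these reduce to the testing rate of [13].

Section 2 gives the setup. Section 3 treats identification and significance testing, and Section 4 treats equivalence testing. Section 5 establishes optimality, and Section 6 discusses limitations. Proofs are in the Appendix.

## 2 Notation and setup

We observe $n$ independent copies of $(Y,A,X,Z,W,S)$. Here $Y$ is the outcome, $A\in\{0,1\}$ the treatment, $X$ the measured covariates, and $S\in\{0,1\}$ the trial. The baseline variables $Z$ and $W$ are proxies for an unmeasured $U$. All expectations below are assumed to exist, and $\|\cdot\|_2$ is the $L^2$ norm in the pooled population.

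**Assumption 1** (Consistency, randomization, and positivity).

1. $Y=Y(A)$.
2. $\{Y(0),Y(1),U,Z,W\}\perp A\mid(X,S)$, and $e(X,S)=P(A=1\mid X,S)\in(0,1)$ is known.
3. $0<P(S=1\mid X,U)<1$ almost surely.

Let $\mathcal F$ be a linear space of functions of $(w,x)$.

**Assumption 2** (Proxy structure). For each $q\in\mathcal F$, the conditional mean $\mathbb E[q(W,X)\mid U,X,Z,S]$ is a function $Kq$ of $(X,U)$ alone.

This holds for every $\mathcal F$ if $W\perp(Z,S)\mid(X,U)$. It holds for affine functions under the linear proxy model of [3].

**Assumption 3** (Completeness). For each $s$ and each integrable $G$, if $\mathbb E[G(X,U)\mid X,Z,S=s]=0$ almost surely, then $G=0$ almost surely.

Neither of our tests needs Assumption 3 for validity.

Write $\mu_a(s)$ for the function $(x,u)\mapsto\mathbb E[Y(a)\mid S=s,X=x,U=u]$. The latent conditional average treatment effect in trial $s$ is $\tau_s=\mu_1(s)-\mu_0(s)$. The latent conditional relative risk is $r_s=\mu_1(s)/\mu_0(s)$. Define the *latent discrepancy*
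$$\Delta=\tau_1-\tau_0\ \ \text{(additive)},\qquad \Delta=\mu_0(0)(r_1-r_0)\ \ \text{(multiplicative)}.$$
The second quantity is the change in the treated risk in trial 0 when the relative risk is taken from trial 1. On either scale, conditional reconcilability is the hypothesis $H_0:\Delta=0$.

## 3 Null hypothesis significance testing on the additive and multiplicative scales

### 3.1 Identification on the additive scale

We replace the linear outcome model by the outcome bridge of [4].

**Assumption 4** (Additive bridge). There are $q_0,q_1\in\mathcal F$ such that $\mathbb E[Y(1)-Y(0)\mid U,X,Z,S]=Kq_S$.

Let $\widetilde Y=AY/e(X,S)-(1-A)Y/\{1-e(X,S)\}$.

**Result 1.** Under Assumptions 1, 2 and 4, the pair $(q_0,q_1)$ solves
$$\mathbb E[\widetilde Y-q_S(W,X)\mid X,Z,S]=0,\tag{2}$$
and $H_0$ implies that (2) has a solution with $q_0=q_1$. If Assumption 3 also holds, then every solution satisfies $Kq_s=\tau_s$. In that case $H_0$ holds if and only if (2) has a solution with $q_0=q_1$.

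Completeness is used only for $G\in K\mathcal F$. When $\mathcal F$ consists of affine functions, it is a rank condition, and in the notation of [3] we have $q_s=\beta^*_{a,s}+\beta^*_{ax,s}x+\beta^*_{au,s}w$. Their coefficient criterion is thus the affine case of Result 1.

### 3.2 Identification on the multiplicative scale

The multiplicative null is nonlinear in the latent means. We linearize it by reweighting the outcomes in trial 1 so that the two baseline risks agree. The device resembles multiplicative structural mean models [18].

**Assumption 5** (Multiplicative bridges). The means $\mu_0(s)$ are positive, and $\mathbb E[Y(a)\mid U,X,Z,S]$ does not depend on $Z$. There is a subspace $\mathcal F_c\subset\mathcal F$, containing the constants, with the following properties.

1. For $g\in\mathcal F_c$, the mean $\mathbb E[Y(a)g(W,X)\mid U,X,Z,S=1]$ is a function $K_ag$ of $(X,U)$, and $K_1g=r_1K_0g$.
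2. There are $q_c\in\mathcal F_c$ and $q_b,q_0,q_1\in\mathcal F$ such that $K_0q_c=Kq_b=\mu_0(0)$ and $Kq_s=\mu_0(0)r_s$ for $s=0,1$.

Two cases are of interest. If $\mathcal F_c$ contains only functions of $X$, then part 1 is automatic, and part 2 requires baseline risks that are proportional given $X$. This is the nonparametric form of the condition $\beta_{u,0}=\beta_{u,1}$ in [3].

If $\mathcal F_c=\mathcal F$, the baseline risks may depend on $U$ differently. Part 1 then says that $W$ does not modify the relative risk in trial 1 given $(X,U)$, although it may affect the outcome. For example, the log-linear simulation model of [3] satisfies Assumption 5 for all values of $\beta_{u,0}$ and $\beta_{u,1}$, with bridges that are exponentials of affine functions.

**Result 2.** Under Assumptions 1, 2 and 5, the vector $(q_c,q_b,q_0,q_1)$ solves
$$\mathbb E[(1-S)Y+SYq_c(W,X)-(1-A)q_b(W,X)-Aq_S(W,X)\mid A,X,Z,S]=0,\tag{3}$$
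and $H_0$ implies that (3) has a solution with $q_0=q_1$. If Assumption 3 also holds, then every solution satisfies $K(q_1-q_0)=\Delta$. In that case $H_0$ holds if and only if (3) has a solution with $q_0=q_1$, and the relative risk transported to trial 0 is
$$\frac{\mathbb E[\mu_0(0)r_1\mid S=0]}{\mathbb E[\mu_0(0)\mid S=0]}=\frac{\mathbb E[q_1(W,X)\mid S=0]}{\mathbb E[q_b(W,X)\mid S=0]}.$$

One would prefer to use only the standard proxy assumptions, as on the additive scale. This is impossible in general. Suppose that $X$ is absent, and let $\mathcal M$ be the set of full-data laws satisfying Assumptions 1 and 3 and the following conditions:

- $W\perp(Z,S)\mid U$ and $\{Y(0),Y(1),W\}\perp Z\mid(U,S)$;
- the potential outcomes are bounded and $\mu_0(s)>0$;
- each $\mu_a(s)$ equals $Kq$ for some bounded $q$.

**Result 3** (Limits of multiplicative identification). Let $P\in\mathcal M$ satisfy $r_0=r_1=r$. Suppose that $P(U\in\cdot\mid Z,S)\ge c\,P(U\in\cdot)$ almost surely for some $c>0$. The following are equivalent.

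1. Every law in $\mathcal M$ with the same observed-data distribution as $P$ satisfies $r_0=r_1$.
2. Either $r$ or $\kappa=\mu_0(1)/\mu_0(0)$ is almost surely constant.

Hence, if $U$ modifies the relative risk and the baseline risks are not proportional, $P$ cannot be distinguished from an irreconcilable law. This already occurs with binary $U$, $Z$ and $W$. The proof uses the familiar ambiguity of the components of a mixture [19].

### 3.3 A test for both scales

Equations (2) and (3) have the common form
$$\mathbb E[R-\langle\Phi,f\rangle\mid V]=0,\tag{4}$$
where $f$ is the vector of bridges and $\langle\Phi,\cdot\rangle$ is an observed linear functional.

| Scale | $f$ | $V$ | $R$ | $\langle\Phi,f\rangle$ |
|---|---|---|---|---|
| Additive | $(q_0,q_1)$ | $(X,Z,S)$ | $\widetilde Y$ | $q_S$ |
| Multiplicative | $(q_c,q_b,q_0,q_1)$ | $(A,X,Z,S)$ | $(1-S)Y$ | $(1-A)q_b+Aq_S-SYq_c$ |

Let $\mathcal H$ be the product space containing $f$. For $h\in\mathcal H$, let $Lh$ be its last coordinate minus the preceding one, and put $\mathcal H_0=\{h:Lh=0\}$. Then $\Delta=KLf$.

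**Assumption 6** (Bounds). The space $\mathcal F$ is a separable reproducing kernel Hilbert space, scaled so that $2q(w,x)^2\le\|q\|^2$, and $\mathcal F_c$ is closed. Moreover $|Y|\le1$, $|R|\le B$ and $\|f\|\le B$ for a known $B$.

Norm-constrained bridge classes are common in proximal learning [20]. Dividing $R$, $f$ and $\Delta$ by $B$, we take $B=1$ in the procedures. Put $|h|^2=2\sum_lh_l(W,X)^2$, where $h_l$ are the coordinates of $h$, and put $\|h\|_2^2=\mathbb E|h|^2$. Then
$$\max\{|\langle\Phi,h\rangle|,\ |Lh(W,X)|\}\le|h|\le\|h\|.$$

Choose a finite feature vector $\psi=\psi(V)$ and a number $J\ge1$ such that
$$\|\psi\|^2\le J,\qquad\mathbb E[\psi\psi^\top]\preceq I.\tag{5}$$
A trigonometric basis can be scaled to satisfy (5) using an upper bound on the density of $(Z,X)$. Split the sample into folds $I_1,I_2,I_3$ of size $m=\lfloor n/3\rfloor\ge2$, and define
$$y=\mathbb E[\psi R],\qquad Th=\mathbb E[\psi\langle\Phi,h\rangle],\qquad\lambda=\sqrt J/m.$$
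Let $\widehat y_j$ and $\widehat T_j$ be the sample versions on $I_j$. The test has three steps.

1. Let $\widehat T_\circ$ be the restriction of $\widehat T_1$ to $\mathcal H_0$, and put $\widehat\Omega=\lambda(\widehat T_\circ\widehat T_\circ^*+\lambda I)^{-1}$.
2. For $g\in\mathcal H_0$, put $\xi_i(g)=\psi_i\{R_i-\langle\Phi_i,g\rangle\}+\widehat T_\circ g$ and
$$Q(g)=\frac1{m(m-1)}\sum_{i\ne j\in I_2}\xi_i(g)^\top\widehat\Omega\,\xi_j(g).$$
3. Reject $H_0$ if $\inf\{Q(g):g\in\mathcal H_0,\ \|g\|\le1\}>(1+9\alpha^{-1/2})\lambda$.

Minimizing over a nuisance parameter follows the projected Anderson–Rubin approach [15, 21], and omitting the diagonal follows [13]. The new ingredient is the combination of $\widehat\Omega$ with the shift $\widehat T_\circ g$. After the shift, the mean of $\xi_i(g)$ depends on $g$ only through the estimation error in $\widehat T_\circ$. As a result, minimizing over an infinite-dimensional ball costs only order $\sqrt J/m$, rather than $J/m$.

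Power is governed by the modulus
$$\omega=\sup\{\|KLh\|_2:\ h\in\mathcal H,\ \|h\|^2+\|Th\|^2/\lambda\le1\}.$$

**Result 4** (Significance test). Suppose that Assumptions 1, 2 and 6 hold, together with Assumption 4 or 5 and condition (5). Let $\alpha,\gamma\in(0,1)$.

1. Under $H_0$, the rejection probability is at most $\alpha$, for every $m\ge2$.
2. If $\|\Delta\|_2>C_\gamma\alpha^{-1/4}\omega$, the rejection probability is at least $1-\gamma$. The constant $C_\gamma$ depends only on $\gamma$.
3. Suppose that Assumption 3 holds, that $\lambda\to0$, and that the features increase to a sequence with dense span in $L^2(V)$. Then $\omega\to0$, so the test is consistent against every alternative in the model.

No part requires the bridges to be unique. For finite-dimensional $\mathcal F$ and fixed features with $T$ injective, $\omega=O(n^{-1/2})$, so the parametric rate is retained.

## 4 Equivalence testing for conditional reconcilability

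To obtain evidence in favor of reconcilability, we test
$$H_{0,\mathrm{equiv}}:\|\Delta\|_2\ge\delta.$$
The margin $\delta$ is a root mean square difference between conditional effects, expressed in units of the outcome.

The norm $\|\Delta\|_2$ is generally not identified (Appendix A.2). However, Jensen's inequality gives
$$\|\Delta\|_2=\|KLf\|_2\le\theta:=\|q_1(W,X)-q_0(W,X)\|_2,\tag{6}$$
and under $H_0$ the bridges can be chosen so that $\theta=0$. In the linear model of [3], $\theta$ is an explicit function of their regression coefficients and the second moments of $(X,W)$. Conditional equivalence can therefore be tested in that model without further structural assumptions.

We now construct a confidence interval for $\theta$ in the general model. As in bias-aware inference for linear functionals [22], its width includes a worst-case bound on the bias. Here the operator is unknown, so that bound must itself be estimated.

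Take finitely many feature vectors, indexed by $\ell=1,2,\dots$, that satisfy (5) with bounds $J_\ell$. Define
$$\|h\|_m^2=\frac1m\sum_{i\in I_2}|h|_i^2,\qquad\widehat Lh=\{m^{-1/2}Lh(W_i,X_i)\}_{i\in I_2},\qquad u=\sqrt{5/\alpha}.$$

1. For each $\ell$, using the corresponding $\widehat T_j$ and $\lambda$, compute
$$\widehat\rho_\ell=m^{-1/2}+\max_{j=1,2}\sup\{\|h\|_m:\|h\|^2+\|\widehat T_jh\|^2/\lambda\le1\},$$
$$w_\ell=7u\widehat\rho_\ell+5u^2(\ell+1)^2\sqrt{J_\ell}\,\widehat\rho_\ell^{\,2}.$$
Select the $\ell$ that minimizes $w_\ell$, and call the minimum $\widehat w$.
2. Let $\widehat f$ be the minimum-norm minimizer of $\|\widehat y_1-\widehat T_1g\|$ over the unit ball of $\mathcal H$. Put $\widehat M=\widehat L(\widehat T_2^*\widehat T_2+\lambda I)^{-1}\widehat T_2^*$.
3. For $i\in I_3$, put $\xi_i=\widehat L\widehat f+\widehat M\psi_i\{R_i-\langle\Phi_i,\widehat f\rangle\}$, and let
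$$\widehat\theta^{\,2}=\max\Big\{0,\ \frac1{m(m-1)}\sum_{i\ne j\in I_3}\xi_i^\top\xi_j\Big\},\qquad\widehat\theta\ge0.$$
4. Reject $H_{0,\mathrm{equiv}}$ if $\widehat\theta+\widehat w<\delta$.

**Result 5** (Equivalence test). Under the standing assumptions of Result 4, for every $m\ge2$ and every bridge vector $f$ with $\|f\|\le1$,
$$P(|\widehat\theta-\theta|\le\widehat w)\ge1-\alpha.$$
In particular, the test has level $\alpha$ for $H_{0,\mathrm{equiv}}$.

The bound $\widehat\theta+\widehat w$ is a conditional counterpart of the least equivalent allowable difference reported in [3]. Weak proxies enlarge $\widehat w$ but do not affect coverage.

## 5 Optimal rates

Let $(W,X)$ and $(Z,X)$ take values in the torus $\mathbb T^d$, with $\dim W=\dim Z\ge1$. Let $\mathcal F$ be the periodic Sobolev space of order $p>d/2$, and suppose that $(Z,X)$ has density at most a known $\bar\pi\ge1$.

The $\ell$th feature vector consists of the real orthonormal trigonometric basis with frequencies $|j|_\infty\le2^\ell$, multiplied by the indicators of the values of $S$ and divided by $\sqrt{\bar\pi}$. On the multiplicative scale we use the indicators of $(A,S)$. Then (5) holds with $J_\ell=(2^{\ell+1}+1)^d$. Write $T^{(\ell)}$ for the associated operator. The procedures use $1\le\ell\le\lceil d^{-1}\log_2n\rceil$.

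Fix a scale, and let $\mathcal P$ be the set of laws in this setting that satisfy the standing assumptions of Result 4. For $t_Z,t_W\ge0$ and $\eta\in(0,1]$, let $\mathcal P(t_Z,t_W,\eta)$ consist of the laws in $\mathcal P$ for which
$$\|KLh\|_2\le C_0\{\eta^{-1}k^{t_Z}\|T^{(\ell)}h\|+k^{-p-t_W}\|h\|\},\tag{7}$$
$$\|h\|_2\le C_0\{\eta^{-1}k^{t_Z+t_W}\|T^{(\ell)}h\|+k^{-p}\|h\|\}\tag{8}$$
for all $h\in\mathcal H$, all $\ell\ge1$ and $k=2^\ell$.

These are stability conditions. They describe a proxy $Z$ that attenuates frequency $k$ by at most $\eta k^{-t_Z}$, and a proxy $W$ that attenuates it by about $k^{-t_W}$. Appendix A.6 verifies them in a measurement error model. The strength $\eta$ may decrease with $n$.

**Result 6** (Minimax rates). Let $k_n$ be given by (1), and let $\alpha,\gamma\in(0,1/4)$. There are positive constants $c,C,N_0$, independent of $n$ and $\eta$, such that the following hold whenever $n\eta^2\ge N_0$.

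1. The test of Section 3.3, with $2^\ell\asymp k_n$, has level $\alpha$ on $\mathcal P$. It has power at least $1-\gamma$ at every law in $\mathcal P(t_Z,t_W,\eta)$ with $\|\Delta\|_2\ge Ck_n^{-p-t_W}$. A version that does not use $(t_Z,t_W,\eta)$ has the same properties, with $n$ replaced by $n/\log\log(n\eta^2)$ in (1).
2. The equivalence test has level $\alpha$ on $\mathcal P$ and does not use $(t_Z,t_W,\eta)$. It has power at least $1-\alpha-\gamma$ at every law in $\mathcal P(t_Z,t_W,\eta)$ with $\delta\ge\theta+Ck_n^{-p}$. In particular, at reconcilable laws it certifies the margin $Ck_n^{-p}$.

For the converse, suppose that $X$ is absent or $t_W=0$, and that $B$ and $C_0$ exceed constants depending only on $(p,d,t_Z,t_W,\bar\pi)$.

3. Every test of $H_0$ with level $\alpha$ on $\mathcal P(t_Z,t_W,\eta)$ has power at most $\alpha+\gamma$ at some law in this class with $\|\Delta\|_2\ge ck_n^{-p-t_W}$.
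4. There is a reconcilable law in $\mathcal P(t_Z,t_W,\eta)$ at which every equivalence test with level $\alpha$ on $\mathcal P$ and margin $\delta\le ck_n^{-p}$ has power at most $\alpha+\gamma$.

By parts 1 and 3, validity under arbitrarily weak proxies costs nothing in the rate, and the effective sample size is $n\eta^2$. By parts 2 and 4, inequality (6) loses nothing in the rate. When $t_W>0$, confirmation is strictly harder than refutation, because the data do not reveal which proxy is responsible for the attenuation.

## 6 Discussion

Conditional reconcilability can be refuted or confirmed without parametric models, with error control for proxies of any strength. The additive scale requires only an outcome bridge and the stated bounds. On the multiplicative scale, Result 3 shows that the standard proxy assumptions are insufficient, and Result 2 supplies a sufficient restriction.

Several limitations remain. First, the finite-sample guarantees require the bounds in Assumption 6 and (5). Some complexity restriction should be expected, given the hardness of conditional independence testing [23]. Our constants are conservative, and we have not evaluated the procedures by simulation or on the Meis and PROLONG data.

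Second, we take $p>d/2$ as known. We have not determined whether the iterated logarithm in Result 6 is necessary, and our lower bounds do not cover continuous $X$ together with $t_W>0$.

Third, Assumption 5 is not implied by the location-shift model for $U$ that [3] uses on the multiplicative scale. Result 2 therefore extends that analysis without containing it.

Finally, when the bridges are not unique, the equivalence test remains valid but its width need not shrink. The significance test remains consistent in that case under the conditions of Result 4.

## References

1. Meis, P. J., et al. (2003). Prevention of recurrent preterm delivery by 17 alpha-hydroxyprogesterone caproate. *N. Engl. J. Med.* 348, 2379–2385.
2. Blackwell, S. C., et al. (2020). 17-OHPC to prevent recurrent preterm birth in singleton gestations (PROLONG study). *Am. J. Perinatol.* 37, 127–136.
3. Xu, D., Tchetgen Tchetgen, E., Schisterman, E. F., Blackwell, S. C., and Caniglia, E. C. (2026). Regression-based proximal reconciliation of conflicting trials with unmeasured effect modifiers. arXiv:2608.04202.
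4. Su, Z., Rytgaard, H. C., Ravn, H., and Eriksson, F. (2026). Proximal indirect comparison. *Biometrika* 113, asaf044.
5. Zhou, Y. Transporting treatment effects with unobserved effect modifiers using aggregate trial data. arXiv:2612.45144.
6. Wang, P., Huang, Q., Huang, J., and Zhou, Y. (2026). Simultaneous inference for proximal causal learning with weak proxies. arXiv:2605.09257.
7. Chiu, Y.-H., and Dahabreh, I. J. (2026). Comparing randomized trials: a formal approach. arXiv:2610.14895.
8. Equivalence testing of regional conditional average treatment effects in multi-regional clinical trials (2026). arXiv:2612.14323.
9. Deaner, B. (2022). Controlling for latent confounding with triple proxies. arXiv:2204.13815.
10. Virk, H., Mazaheri, B., and Wu, Y. (2026). The spectral structure of latent treatment effects. arXiv:2607.10926.
11. Miao, W., Geng, Z., and Tchetgen Tchetgen, E. J. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. *Biometrika* 105, 987–993.
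12. Wu, Y., Fu, Y., Wang, S., Wang, Y., and Sun, X. (2025). Discovering causal relationships using proxy variables under unmeasured confounding. arXiv:2510.17167.
13. Breunig, C., and Chen, X. (2024). Adaptive, rate-optimal hypothesis testing in nonparametric IV models. *Econometrica* 92, 2027–2067.
14. Breunig, C., and Chen, X. (2022). Simple adaptive estimation of quadratic functionals in nonparametric IV models. arXiv:2101.12282.
15. Santos, A. (2012). Inference in nonparametric instrumental variables with partial identification. *Econometrica* 80, 213–275.
16. Chernozhukov, V., Newey, W. K., and Santos, A. (2023). Constrained conditional moment restriction models. *Econometrica* 91, 709–736.
17. Weak identification in nonparametric instrumental variables models (2026). arXiv:2612.39251.
18. Robins, J. M. (1994). Correcting for non-compliance in randomized trials using structural nested mean models. *Commun. Stat. Theory Methods* 23, 2379–2412.
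19. Henry, M., Kitamura, Y., and Salanié, B. (2014). Partial identification of finite mixtures in econometric models. *Quant. Econ.* 5, 123–144.
20. Kallus, N., Mao, X., Uehara, M., and Zhang, Z. Causal inference under unmeasured confounding with negative controls: a minimax learning approach. arXiv:2103.14029.
21. Anderson, T. W., and Rubin, H. (1949). Estimation of the parameters of a single equation in a complete system of stochastic equations. *Ann. Math. Stat.* 20, 46–63.
22. Armstrong, T. B., and Kolesár, M. (2018). Optimal inference in a class of regression models. *Econometrica* 86, 655–683.
23. Shah, R. D., and Peters, J. (2020). The hardness of conditional independence testing and the generalised covariance measure. *Ann. Stat.* 48, 1514–1538.
24. Tropp, J. A. (2015). An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.* 8, 1–230.
25. Ingster, Y. I. (1993). Asymptotically minimax hypothesis testing for nonparametric alternatives, I–III. *Math. Methods Stat.* 2.

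## Appendix A: Proofs

### A.1 Proof of Results 1 and 2

By randomization, $\mathbb E[\widetilde Y\mid U,X,Z,S]=\mathbb E[Y(1)-Y(0)\mid U,X,Z,S]$. Under Assumption 4 this equals $\tau_S=Kq_S$. For any candidate $(q_0',q_1')$, the left side of (2) in trial $s$ is therefore
$$\mathbb E[\tau_s-Kq_s'\mid X,Z,S=s].$$
It vanishes at the true bridges. Under completeness, it vanishes only if $Kq_s'=\tau_s$.

Similarly, for any candidate $(q_c',q_b',q_0',q_1')$, the left side of (3) in the cell $(A,S)=(a,s)$ is $\mathbb E[G_{as}\mid X,Z,S=s]$, where
$$G_{00}=\mu_0(0)-Kq_b',\qquad G_{10}=\mu_0(0)r_0-Kq_0',$$
$$G_{01}=K_0q_c'-Kq_b',\qquad G_{11}=r_1K_0q_c'-Kq_1'.$$
All four functions vanish at the true bridges. Under completeness they vanish at every solution. This gives $Kq_b'=K_0q_c'=\mu_0(0)$ and $Kq_s'=\mu_0(0)r_s$. The formulas for $\Delta$ and for the transported relative risk follow.

On either scale, $H_0$ gives $Kq_0=Kq_1$. Replacing both $q_0$ and $q_1$ by their average then yields a bridge vector $f^\circ\in\mathcal H_0$. Under Assumption 6, $\|f^\circ\|\le\|f\|$. Conversely, under completeness, a solution with $q_0'=q_1'$ gives $\Delta=K(q_1'-q_0')=0$. ∎

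### A.2 Proof of Result 3

*Part 2 implies part 1.* Let $P'\in\mathcal M$ have the same observed-data law as $P$. If $r$ is constant, the observed law satisfies
$$\mathbb E[Y\mid A=1,Z,S]=r\,\mathbb E[Y\mid A=0,Z,S].$$
Completeness under $P'$ gives $\mu_1'(s)=r\mu_0'(s)$.

If $\kappa$ is constant, choose bounded $g_a$ with $Kg_a=\mu_a(0)$. Since $\mu_a(1)=\kappa\mu_a(0)$, the observed law satisfies
$$\mathbb E[\kappa^{-S}Y-g_a(W)\mid A=a,Z,S]=0.$$
Completeness under $P'$ gives $\mu_a'(s)=\kappa^sK'g_a$. In both cases $r_0'=r_1'$.

*Part 1 implies part 2.* Let $P_U$ be the law of $U$. Fix a set $E$ with $P_U(E)>0$, put $\nu=P_U(\cdot\mid E)$, and take $0<t<cP_U(E)/2$. Define a law $P'$ with latent variable $U'$ as follows.

1. Draw $(Z,S)$ as under $P$.
2. Draw $U'$ from $\{P(U\in\cdot\mid Z,S)-t\nu\}/(1-t)$.
3. Put $U''=U'$ with probability $1-t$, and otherwise draw $U''$ from $\nu$.
4. Draw $\{Y(0),Y(1),W\}$ from $P(\cdot\mid U=U'',S)$, and randomize $A$ as under $P$.

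The measure in step 2 is a probability measure that dominates $cP_U/2$. The marginal law of $U'$ has density in $[1/2,2]$ with respect to $P_U$. Given $(Z,S)$, the variable $U''$ has the original law of $U$, so the observed-data law is unchanged.

Positivity and the conditional independences hold for $U'$ by construction. The map $MG=(1-t)G+t\int G\,d\nu$ is invertible on $L^1(P_U)$, and
$$K'=MK,\qquad\mu_a'(s)=M\mu_a(s),\qquad\mathbb E'[G(U')\mid Z,S]=\mathbb E[M^{-1}G(U)\mid Z,S].$$
Bridges and completeness are therefore preserved, and $P'\in\mathcal M$.

Write $b=\mu_0(0)$. Expanding $\mu_1'(1)\mu_0'(0)-\mu_1'(0)\mu_0'(1)$ at a point $u$ gives
$$t(1-t)\int b(u)b(v)\{r(u)-r(v)\}\{\kappa(u)-\kappa(v)\}\,\nu(dv)+t^2c_\nu,$$
where $c_\nu$ depends on neither $t$ nor $u$. By part 1, this vanishes almost everywhere for each admissible $t$. Using two values of $t$ shows that the integral vanishes for almost every $u$.

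Since $E$ was arbitrary, the integrand has zero integral over every measurable rectangle. It therefore vanishes $P_U\otimes P_U$-almost everywhere. As $b>0$, any two points in the support of the law of $(r(U),\kappa(U))$ share a coordinate. Suppose that two of these points differ in $r$. They then share $\kappa$. Any third point differs in $r$ from at least one of them, so it has the same $\kappa$. Thus $r$ or $\kappa$ is constant. ∎

The construction of $P'$ does not use $r_0=r_1$. With $\nu=P_U$, it preserves the law of the latent variable and replaces the additive discrepancy by $(1-t)\Delta+t\mathbb E\Delta$. This changes $\|\Delta\|_2$ unless $\Delta$ is constant.

### A.3 Proof of Result 4

**Lemma 1.** Let $\xi_i=v_0+M\psi_i\varepsilon_i$, for $i=1,\dots,m$, be independent and identically distributed. Suppose that $v_0$ and $M$ are fixed, $|\varepsilon_i|\le2$, and (5) holds. Put $v=\mathbb E\xi_i$, $t^2=\lambda\|M\|^2$ and $\mathcal U=\{m(m-1)\}^{-1}\sum_{i\ne j}\xi_i^\top\xi_j$. Then
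$$\mathbb E\,\mathcal U=\|v\|^2,\qquad\operatorname{Var}\mathcal U\le16t^2\|v\|^2+64t^4,\qquad\mathbb E\big(\sqrt{\mathcal U_+}-\|v\|\big)^2\le20t^2.$$

*Proof.* The covariance $\Gamma$ of $\xi_i$ satisfies $\|\Gamma\|\le4\|M\|^2$ and $\operatorname{tr}\Gamma\le4J\|M\|^2$. Centering the $\xi_i$ gives
$$\operatorname{Var}\mathcal U=\frac{4v^\top\Gamma v}{m}+\frac{2\operatorname{tr}\Gamma^2}{m(m-1)}.$$
The variance bound follows from $m^{-1}\le\lambda$ and $m(m-1)\ge m^2/2$.

If $\|v\|\le4t$, the last expectation is at most $\mathbb E|\mathcal U-\|v\|^2|\le\sqrt{320}\,t^2$. Otherwise it is at most $\operatorname{Var}\mathcal U/\|v\|^2\le20t^2$. ∎

*Part 1.* Under $H_0$, the vector $f^\circ$ of Appendix A.1 is feasible in step 3. Condition on $I_1$ and apply Lemma 1 to $\widehat\Omega^{1/2}\xi_i(f^\circ)$. We have $\widehat\Omega\preceq I$ and $\widehat T_\circ^*\widehat\Omega\widehat T_\circ\preceq\lambda I$. By (4), $v=\widehat\Omega^{1/2}\widehat T_\circ f^\circ$, so $\|v\|^2\le\lambda$. Thus $Q(f^\circ)$ has mean at most $\lambda$ and variance at most $80\lambda^2$. Chebyshev's inequality proves the claim.

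*Part 2.* In this part, $C$ depends only on $\gamma$ and may change between occurrences. Let $T_\circ$ be the restriction of $T$ to $\mathcal H_0$, and put $\Xi=\widehat T_\circ-T_\circ$. Let $g^*$ minimize $\|y-T_\circ g\|^2+\lambda\|g\|^2$ over $\mathcal H_0$, and put $z=y-T_\circ g^*$. Then $T_\circ^*z=\lambda g^*$, and
$$D^2:=\|z\|^2+\lambda\|g^*\|^2=z^\top y.$$

For $i\in I_2$, define a centered operator on $\mathbb R\oplus\mathcal H_0$ by
$$G_i(s,g)=\psi_i\{sR_i-\langle\Phi_i,g\rangle\}-(sy-T_\circ g).$$
With $\bar g=(1,g)$ and $v(g)=y+\Xi g$, we have $\xi_i(g)=v(g)+G_i\bar g$. Let $\bar G$ be the average of the $G_i$, and put $H=\{m(m-1)\}^{-1}\sum_{i\ne j}G_i^*\widehat\Omega G_j$. Then
$$Q(g)=v(g)^\top\widehat\Omega v(g)+2v(g)^\top\widehat\Omega\bar G\bar g+\langle\bar g,H\bar g\rangle.\tag{9}$$

Write $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm. By (5) and $R^2+\|\Phi\|^2\le2$, every fixed operator $M$ satisfies
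$$\mathbb E\|MG_i\|_{HS}^2\le2\|M\|_{HS}^2.$$
Also $\mathbb E\|G_i\|_{HS}^2\le2J$, $\mathbb E\|\Xi\|_{HS}^2\le J/m$ and $\mathbb E\|\Xi^*z\|^2\le\|z\|^2/m$. Given $I_1$, terms of $H$ belonging to different unordered pairs are orthogonal. Hence
$$\mathbb E\|H\|_{HS}^2\le\frac{2\,\mathbb E\|G_1^*\widehat\Omega G_2\|_{HS}^2}{m(m-1)}\le\frac{8J}{m(m-1)}\le16\lambda^2,$$
where $G_1,G_2$ denote two distinct terms. Conditioning on $I_1$ also gives
$$\mathbb E\|\Xi^*\widehat\Omega\bar G\|_{HS}^2\le2\lambda^2,\qquad\mathbb E[\|y^\top\widehat\Omega\bar G\|^2\mid I_1]\le2\|\widehat\Omega y\|^2/m.$$
By Markov's inequality, the following hold together with probability at least $1-\gamma$:
$$\|\Xi\|\le C\sqrt{J/m},\qquad\|\Xi^*z\|\le C\|z\|/\sqrt m,$$
$$\|y^\top\widehat\Omega\bar G\|\le C\|\widehat\Omega y\|/\sqrt m,\qquad\|\Xi^*\widehat\Omega\bar G\|+\|H\|\le C\lambda.$$

Work on this event. Fix $g\in\mathcal H_0$ with $\|g\|\le1$, and put $x=\|\widehat\Omega^{1/2}v(g)\|$. Since $\|\widehat\Omega y\|\le x+\|\Xi\|$, equation (9) gives
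$$Q(g)\ge x^2-Cx/\sqrt m-C\lambda\ge x^2/2-C\lambda.\tag{10}$$
Next, $z^\top v(g)\ge D^2-CD\sqrt\lambda$, and
$$z^\top\widehat\Omega^{-1}z=\|z\|^2+\|\lambda g^*+\Xi^*z\|^2/\lambda\le CD^2.$$
The Cauchy–Schwarz inequality gives $D^2-CD\sqrt\lambda\le CDx$, so $D\le C(x+\sqrt\lambda)$. Combined with (10), this shows that failure to reject implies $D^2\le C\alpha^{-1/2}\lambda$.

Finally, $h=f-g^*$ satisfies $Th=z$ and $KLh=\Delta$. By the definition of $\omega$,
$$\|\Delta\|_2^2\le\omega^2(\|h\|^2+\|z\|^2/\lambda)\le\omega^2(2+2D^2/\lambda).$$
On our event, failure to reject therefore implies $\|\Delta\|_2\le C\alpha^{-1/4}\omega$.

*Part 3.* Let $h_n$ be feasible in the definition of $\omega$ at sample size $n$. Every subsequence has a further subsequence that converges weakly to some $h$. By the reproducing property, this convergence is pointwise and bounded.

Since $\|Th_n\|^2\le\lambda\to0$, the variable $\langle\Phi,h\rangle$ is orthogonal to every feature. Thus $f+h$ solves (4), and Results 1 and 2 give $KLh=0$. Dominated convergence gives $\|KLh_n\|_2\to0$ along the subsequence. Hence $\omega\to0$. ∎

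### A.4 Proof of Result 5

Let $\phi$ be a function with $|\phi|\le b$, and let $\widehat s$ be its root mean square over $m$ independent observations. Then
$$\mathbb E(\widehat s-\|\phi\|_2)^2\le\operatorname{Var}(\widehat s^{\,2})/\|\phi\|_2^2\le b^2/m,\tag{11}$$
the case $\|\phi\|_2=0$ being trivial.

For each $\ell$, form $\widehat f$ and $\widehat M$ with the $\ell$th features. Put $h=\widehat f-f$ and $u_\ell=u(\ell+1)$, and suppress $\ell$ elsewhere. The function $h$ depends only on $I_1$, and $\|h\|\le2$. By Markov's inequality, (5) and (11), each of the following fails with probability at most $u_\ell^{-2}$:
$$\|\widehat y_1-\widehat T_1f\|\le2u_\ell J^{1/4}\sqrt\lambda,$$
$$\|h\|_2\le\|h\|_m+2u_\ell/\sqrt m,$$
$$\|(\widehat T_2-T)h\|\le u_\ell J^{1/4}\sqrt\lambda\,\|h\|_2.$$
Since $\sum_{\ell\ge1}(\ell+1)^{-2}<1$, they hold for all $\ell$ with probability at least $1-3u^{-2}$.

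The definition of $\widehat f$ gives $\|\widehat T_1h\|\le2\|\widehat y_1-\widehat T_1f\|$. Hence
$$\|h\|^2+\|\widehat T_1h\|^2/\lambda\le25u_\ell^2\sqrt J,$$
and so $\|h\|_m\le5u_\ell J^{1/4}(\widehat\rho-m^{-1/2})$. It follows that
$$\|h\|_2\le5u_\ell J^{1/4}\widehat\rho,\qquad\|(\widehat T_2-T)h\|\le5u_\ell^2\sqrt{J\lambda}\,\widehat\rho.\tag{12}$$

Put $\widehat G=\widehat T_2^*\widehat T_2+\lambda I$. Since $\|\widehat Lg\|\le\|g\|_m$ for all $g$, the definition of $\widehat\rho$ gives $\|\widehat L\widehat G^{-1/2}\|\le\widehat\rho/\sqrt\lambda$. Consequently,
$$\|\widehat M\|\le\widehat\rho/\sqrt\lambda,\qquad\|\widehat L-\widehat M\widehat T_2\|=\|\lambda\widehat L\widehat G^{-1}\|\le\widehat\rho.$$
Given $I_1$ and $I_2$, the mean of $\xi_i$ is $v=\widehat L\widehat f-\widehat MTh$. By (12),
$$\|v-\widehat Lf\|=\|(\widehat L-\widehat M\widehat T_2)h+\widehat M(\widehat T_2-T)h\|\le2\widehat\rho+5u_\ell^2\sqrt J\,\widehat\rho^{\,2}.$$

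By (11), $|\|\widehat Lf\|-\theta|\le u/\sqrt m\le u\widehat\rho$, except with probability $u^{-2}$. The selected $\ell$ is independent of $I_3$. For this $\ell$, Lemma 1 gives $|\widehat\theta-\|v\||\le\sqrt{20}\,u\widehat\rho$, except with probability $u^{-2}$.

Since $2+u+\sqrt{20}\,u\le7u$, the three errors sum to at most $\widehat w$. The total failure probability is at most $5u^{-2}=\alpha$. The statement about the level follows from (6). ∎

### A.5 Proof of Result 6, parts 1 and 2

Let $k=2^\ell\asymp k_n$. Then $\sqrt\lambda\asymp k^{d/4}/\sqrt n$, and (1) gives
$$\eta^{-1}k^{t_Z+t_W}\sqrt\lambda\asymp k^{-p},\qquad m\gtrsim k^{2p+d/2}.\tag{13}$$

*Part 1.* By (7) and (13), $\omega\lesssim k^{-p-t_W}$. Result 4 gives the first claim.

For the version without tuning, fix each $\ell$ in turn and divide the sample into $b_\ell=\lceil8\log\{(\ell+1)^2/\alpha\}\rceil$ equal blocks. Omit $\ell$ if the blocks have fewer than six observations. Run the level-$1/4$ test with the $\ell$th features on each block. Reject if, for some $\ell$, at least half of the blocks reject. By Hoeffding's inequality, the level is at most $\sum_\ell e^{-b_\ell/8}\le\alpha$.

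Now choose $\ell$ from (1) with $n$ replaced by $n/\log\log(n\eta^2)$. Then $b_\ell\lesssim\log\log(n\eta^2)$. At the stated separation, the first claim shows that each block rejects with probability at least $1-\gamma/2$. By Markov's inequality, at least half reject with probability at least $1-\gamma$.

*Part 2.* We use the intrinsic-dimension Bernstein inequality [24, Corollary 7.3.2]. Suppose that $S_i$ are independent centered symmetric matrices with $\|S_i\|\le b$ and $\sum_i\mathbb ES_i^2\preceq\mathsf V$. With $\mathsf d=2\operatorname{tr}\mathsf V/\|\mathsf V\|$, it states that
$$\mathbb E\Big\|\sum_iS_i\Big\|\le C\{\sqrt{\|\mathsf V\|\log(1+\mathsf d)}+b\log(1+\mathsf d)\}.$$

Let $\zeta_1,\dots,\zeta_m$ be independent copies of an operator $\zeta$ with $\|\zeta\|_{HS}^2\le b$, $b\ge1$ and $\|\mathbb E\zeta^*\zeta\|\le2$. Take $\mathsf V=mb(\mathbb E\zeta^*\zeta+\Pi)$, where $\Pi$ is a rank-one projection. Then $mb\le\|\mathsf V\|\le3mb$ and $\mathsf d\le2(b+1)$, so
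$$\mathbb E\Big\|\frac1m\sum_i\zeta_i^*\zeta_i-\mathbb E\zeta^*\zeta\Big\|\lesssim\epsilon+\epsilon^2,\qquad\epsilon^2=\frac{b\log(eb)}m.\tag{14}$$
The bound does not involve the dimension. It extends to separable Hilbert spaces by finite-dimensional compression and monotone convergence.

Define $\Sigma$ by $\langle h,\Sigma h\rangle=\|h\|_2^2$. We apply (14) twice.

First, let $\zeta h$ be $\sqrt2$ times the value of $(\Sigma+k^{-2p}I)^{-1/2}h$ at $(W,X)$. This operator has rank at most four, so we may take $b=4k^{2p}$.

Second, let $\zeta$ be the inner product with the vector $(\psi,(\Sigma+J^{-1}I)^{-1/2}\Phi)$, and take $b=2J$. In this case the off-diagonal block of the difference in (14) is $(\widehat T_j-T)(\Sigma+J^{-1}I)^{-1/2}$.

By (13) and $p>d/2$, we have $\epsilon\lesssim1$ in both cases. Thus, with probability at least $1-\gamma$, for all $h$ and $j=1,2$,
$$\|h\|_m^2\lesssim\|h\|_2^2+k^{-2p}\|h\|^2,\tag{15}$$
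$$\|(\widehat T_j-T)h\|^2/\lambda\lesssim\sqrt J\log(eJ)\{\|h\|_2^2+\|h\|^2/J\}.\tag{16}$$

Suppose that $\|h\|^2+\|\widehat T_jh\|^2/\lambda\le1$. By (8), (13) and (16),
$$\|h\|_2^2\lesssim k^{-2p}(\|h\|^2+\|Th\|^2/\lambda)\lesssim k^{-2p}\{1+\sqrt J\log(eJ)\|h\|_2^2\}.$$
For large $N_0$, the last term can be absorbed on the left, which gives $\|h\|_2\lesssim k^{-p}$. By (15) and (13), $\widehat\rho_\ell\lesssim k^{-p}$. Since $p>d/2$,
$$\widehat w\le w_\ell\lesssim k^{-p}+(\log k)^2k^{d/2-2p}\lesssim k^{-p}.$$
On the coverage event of Result 5, $\widehat\theta+\widehat w\le\theta+2\widehat w$. This proves the claim. For reconcilable laws, use $f^\circ$, for which $\theta=0$. ∎

### A.6 Proof of Result 6, parts 3 and 4

We use Ingster's random-sign method [25]. The alternatives must also conceal the signal from the joint law of $Y$ and $W$, which we arrange by placing the effect on participants whose $W$ is uninformative.

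*The model.* Let $(U,X)$ be uniform on $\mathbb T^d$, and let $S$, $A$ and $N$ be independent fair coins. Write $\langle j\rangle=(1+|j|^2)^{1/2}$. For $t\ge0$, there is a symmetric law on the torus with Fourier coefficients $\langle j\rangle^{-t}$. It is a point mass if $t=0$, and a gamma scale mixture of wrapped normal laws otherwise. Let $\varepsilon_W$ and $\varepsilon_Z$ be independent errors of this form, with exponents $t_W$ and $t_Z$.

Put $W=U+\varepsilon_W$ if $N=0$, and draw $W$ independently and uniformly if $N=1$. Independently, put $Z=U+\varepsilon_Z$ with probability $\eta$, and otherwise draw $Z$ independently and uniformly.

Both $K$ and $G\mapsto\mathbb E[G\mid Z,X]$ are Fourier multipliers. Call their symbols $\kappa_j$ and $\sigma_j$, and let $j_U$ be the part of $j$ corresponding to $U$. Both symbols equal 1 if $j_U=0$. Otherwise,
$$\kappa_j=\tfrac12\langle j_U\rangle^{-t_W},\qquad\sigma_j=\eta\langle j_U\rangle^{-t_Z}.$$
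Since $X$ is absent or $t_W=0$, we have $\kappa_j\asymp\langle j\rangle^{-t_W}$. We also have $\sigma_j\ge\eta\langle j\rangle^{-t_Z}$.

Put $k=\lceil k_n\rceil$. For signs $\iota_j\in\{-1,1\}$, define
$$g(v)=\epsilon k^{-p-d/2}\sum_{j\in\{k+1,\dots,2k\}^d}\iota_j\sqrt2\cos(2\pi j^\top v).$$
Then $\|g\|\lesssim\epsilon$, so $\|g\|_\infty\le1/4$ for a small constant $\epsilon>0$. Given all the preceding variables, let $Y(a)$ be Bernoulli with mean
$$\tfrac12+2a(1-S)N\,Kg(X,U).$$
Call this law $P_g$, and let $P_0$ be the law with $g=0$.

*Membership in the class.* Under $P_g$, we have $\mu_1(0)=1/2+Kg$, and the other three latent means equal $1/2$. The outcomes in trial 1 are independent of the other variables. Assumption 4 holds with $f=(g,0)$, and Assumption 5 holds with $f=(1,\tfrac12,\tfrac12+g,\tfrac12)$. Assumption 6 holds for large $B$. On both scales $\Delta=-Kg$, so
$$\|\Delta\|_2\asymp\epsilon k^{-p-t_W}.$$

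On the additive scale, the entries of $T^{(\ell)}h$ are, up to a constant, $\sigma_j\kappa_j$ times the Fourier coefficients of $h_0$ and $h_1$. On the multiplicative scale, the same holds for $h_b$, $h_b-h_c/2$, $h_0$ and $h_1-h_c/2$, which form an invertible linear transform of $h$. In both cases,
$$\|T^{(\ell)}h\|^2\gtrsim\sum_l\sum_{|j|_\infty\le2^\ell}\sigma_j^2\kappa_j^2|\widehat h_{l,j}|^2,$$
where $\widehat h_{l,j}$ is the $j$th Fourier coefficient of $h_l$. This inequality controls the frequencies up to $2^\ell$, and the Sobolev norm controls the rest. Hence (7) and (8) hold for large $C_0$. Thus $P_0$ and every $P_g$ belong to $\mathcal P(t_Z,t_W,\eta)$.

*Indistinguishability.* Reveal $N$ to the analyst, which can only increase the total variation distance between the observed-data laws. Put $\bar g=\mathbb E[Kg\mid Z,X]$. When $N=1$, the proxy $W$ is independent of $(U,X,Z)$. The likelihood ratio of one observation is therefore
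$$\Lambda_g=1+4(2Y-1)A(1-S)N\,\bar g(Z,X).$$
For two sign vectors $\iota$ and $\iota'$,
$$\mathbb E_0[\Lambda_g\Lambda_{g'}]=1+2\mathbb E[\bar g\bar g']=1+2\sum_j\iota_j\iota_j's_j^2,$$
where
$$s_j=\epsilon k^{-p-d/2}\sigma_j\kappa_j\le\epsilon\eta k^{-p-t_Z-t_W-d/2}.$$

Let $\bar\Lambda$ be the $n$-sample likelihood ratio averaged over uniformly random signs. Using $1+x\le e^x$ and $\cosh x\le e^{x^2/2}$, we obtain
$$\mathbb E_0\bar\Lambda^2\le\prod_j\cosh(2ns_j^2)\le\exp\{2\epsilon^4n^2\eta^4k^{-4(p+t_Z+t_W)-d}\}\le e^{2\epsilon^4}.$$
For small $\epsilon$, the total variation distance between $P_0^n$ and the mixture of the $P_g^n$ is thus at most $\tfrac12(e^{2\epsilon^4}-1)^{1/2}\le\gamma$. A test with level $\alpha$ at $P_0$ has average power at most $\alpha+\gamma$ over the $P_g$. This proves part 3.

*The equivalence bound.* Repeat the construction with exponents $(t_Z+t_W,0)$ in place of $(t_Z,t_W)$, and denote the resulting laws by $P_0'$ and $P_g'$. This changes neither $k_n$ nor the products $\sigma_j\kappa_j$.

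When $g=0$, the variables $Y,A,S,X,W$ and $Z-W$ are independent. The law of $Z-W$ is determined by the products $\sigma_j\kappa_j$, and the other marginal laws do not involve the exponents. Hence $P_0'$ and $P_0$ have the same observed-data law.

Every $P_g'$ belongs to $\mathcal P$ and has $\|\Delta\|_2\ge ck_n^{-p}$. An equivalence test with level $\alpha$ on $\mathcal P$ and margin $\delta\le ck_n^{-p}$ therefore rejects with probability at most $\alpha$ under each $P_g'$. By the total variation bound, it rejects with probability at most $\alpha+\gamma$ under $P_0'$, and hence under $P_0$. This proves part 4. ∎
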